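\documentclass[12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}

\renewcommand{\k}{\Bbbk}
\renewcommand{\O}{\mathcal{O}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Db}{D^b}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\RHom}{\mathrm{RHom}}
\newcommand{\Bl}{\mathrm{Bl}}
\newcommand{\Ind}{\mathrm{Ind}}
\newcommand{\Sg}{\mathfrak{S}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{setting}[theorem]{Setting}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\begin{document}

\title[Phantoms in products of del Pezzo surfaces]{Phantoms in products and Hilbert schemes of del Pezzo surfaces}
\author{Claude}
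\date{Autonomous unpublished manuscript}

\begin{abstract}
By a theorem of Pirozhkov, the derived category of a del Pezzo surface has no phantom subcategories. We show that this property is lost on taking a product of two such surfaces, or a Hilbert scheme of points. First, the product of any two del Pezzo surfaces of degree at most four contains a phantom, with no genericity assumption and in every characteristic. The same holds for degrees one and five, and it follows that every complex Fano fourfold of Picard number at least $14$ contains a phantom. Second, for every $n\geq 2$ there is a phantom on the Hilbert scheme of $n$ points of a general complex del Pezzo surface of degree one or two.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

A semiorthogonal decomposition of the derived category of a smooth projective variety splits the Grothendieck group into a direct sum. A nonzero component which contributes nothing to this sum is called a \emph{phantom}. Phantoms cannot be detected numerically, so deciding whether a variety has any is the first step towards describing its admissible subcategories.

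The first phantoms were found on varieties of general type \cite{GO,BGKS}. Later Krah \cite{Krah} constructed one on the blow-up of $\P^2$ in ten general points, and his method has been applied to other general blow-ups of the plane and of Hirzebruch surfaces \cite{KKL,MXY25,MXY26,HLSZ}. Any variety built from such a surface inherits its phantom. For example, the blow-up of $\P^4$ along a general Bordiga surface is a Fano fourfold containing Krah's phantom.

In the other direction, Pirozhkov \cite{Pir} proved that in characteristic zero del Pezzo surfaces have no phantoms. His argument uses anticanonical curves, and it was extended to other surfaces with a smooth anticanonical curve in \cite{BK,MXY25}. Pirozhkov also ruled out phantoms in certain products in which one factor is stably semiorthogonally indecomposable \cite{PirNSSI}.

In this paper we ask whether the absence of phantoms passes from del Pezzo surfaces to the two simplest kinds of varieties made out of them: products and Hilbert schemes of points. In categorical terms these are tensor products and symmetric powers. The answer is negative for both. Our main result concerns products.

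\begin{theorem}\label{thm:products}
Let $S$ and $S'$ be del Pezzo surfaces of degrees $d$ and $d'$ over an algebraically closed field. Assume that $d,d'\leq 4$, or that $\{d,d'\}=\{1,5\}$. Then $\Db(S\times S')$ contains a phantom. It is the orthogonal to an exceptional collection whose length is the rank of $K_0(S\times S')$.
\end{theorem}

The theorem applies to all surfaces of these degrees, not only to general ones. The phantoms of Gorchinskiy and Orlov \cite{GO} also live on products of surfaces, but they are tensor products of subcategories of the factors with finite Grothendieck groups. In characteristic zero our factors have no nonzero admissible subcategory of that kind, by Pirozhkov's theorem.

Casagrande \cite{Cas} proved that a complex Fano fourfold of Picard number greater than $12$ is a product of del Pezzo surfaces. This gives a statement in dimension four which is opposite to Pirozhkov's theorem in dimension two.

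\begin{corollary}\label{cor:fano}
Every smooth complex Fano fourfold of Picard number at least $14$ contains a phantom.
\end{corollary}

For Hilbert schemes one surface is enough.

\begin{theorem}\label{thm:hilb}
Let $S$ be a general complex del Pezzo surface of degree one or two. Then for every $n\geq 2$ the category $\Db(S^{[n]})$ contains a phantom.
\end{theorem}

We do not claim that these ranges of degrees are optimal. Our method does not decide the remaining products, and it says nothing about Fano threefolds.

Both theorems rest on one observation. The points blown up to obtain a del Pezzo surface are few enough to lie on an anticanonical curve, but \emph{pairs} of these points are much more numerous. We show that the pairs behave as the points of a new blow-up. Thus $\Db(S\times S')$ contains the derived category of $\P^1\times\P^1$ blown up in any subset of a certain grid (Proposition~\ref{prop:grid}). Similarly, $\Db(S^{[n]})$ contains the orthogonal to the structure sheaf on the plane blown up in nodes of a line arrangement (Proposition~\ref{prop:hilbsquid}).

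Such configurations of points are very special, so the known results on general blow-ups do not apply to them. We therefore prove a criterion for the existence of a phantom which tolerates special position (Proposition~\ref{prop:criterion}). As in \cite{Krah}, we apply an isometry of the Picard lattice to a full exceptional collection. We choose the two together so that the resulting conditions involve at most one double point among the ten that are blown up, and can be checked with B\'ezout's theorem.

\medskip
\textbf{Structure of the paper}.
Section~\ref{sec:prelim} recalls what we need about exceptional collections and blow-ups. Section~\ref{sec:criterion} contains the criterion. In Section~\ref{sec:products} we verify it for a subset of a grid and prove Theorem~\ref{thm:products} and Corollary~\ref{cor:fano}. In Section~\ref{sec:hilb} we verify it for nodes of seven lines and prove Theorem~\ref{thm:hilb}.

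\section{Preliminaries}\label{sec:prelim}

\subsection{Conventions and notation}
Varieties are smooth and projective over an algebraically closed field $\k$, of any characteristic unless stated otherwise. We write $\Db(X)$ for the bounded derived category of coherent sheaves and $\RHom(F,G)$ for $\bigoplus_m\Hom(F,G[m])$. For a subcategory $\mathcal A$, the left orthogonal ${}^\perp\mathcal A$ consists of the objects $F$ with $\RHom(F,\mathcal A)=0$. A full triangulated subcategory is \emph{admissible} if its inclusion has both adjoints, and a \emph{phantom} is a nonzero admissible subcategory with $K_0=0$. A divisor class $D$ is \emph{acyclic} if $H^\bullet(\O(D))=0$.

\subsection{Exceptional collections}
An exceptional collection $(G_1,\dots,G_n)$ is \emph{strong} if all the spaces $\RHom(G_i,G_j)$ are concentrated in degree zero. We use strong collections to move phantoms from one variety to another.

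\begin{lemma}\label{lem:transfer}
Let $\mathcal C\subset\Db(X)$ and $\mathcal C'\subset\Db(X')$ be generated by strong exceptional collections with isomorphic endomorphism algebras. Then $\mathcal C\simeq\mathcal C'$. If $\mathcal C$ contains a phantom of $\Db(X)$, then $\mathcal C'$ contains a phantom of $\Db(X')$.
\end{lemma}

\begin{proof}
Both categories are equivalent to the bounded derived category of finite-dimensional modules over that algebra \cite{Bon,Kel}. A phantom contained in $\mathcal C$ is admissible in $\mathcal C$, so its image is admissible in $\mathcal C'$. Finally, $\mathcal C'$ is admissible in $\Db(X')$ because it is generated by an exceptional collection \cite{Bon}.
\end{proof}

The next lemma is an elementary substitute for Kuznetsov's height criterion \cite{KuzHeight}.

\begin{lemma}\label{lem:notfull}
Let $(G_1,\dots,G_n)$ be an exceptional collection on a surface $X$. Assume that each $G_i$ has the form $\mathcal L$ or $\mathcal L[1]$ for a line bundle $\mathcal L$, and that $\Hom(G_i,G_j[m])=0$ for $i<j$ and $m\leq 0$. Then the collection is not full.
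\end{lemma}

\begin{proof}
Suppose that it is full. By the vanishing assumption and \cite[Lem.~3.14]{Mac}, the extension closure of the $G_i$ is the heart of a bounded t-structure on $\Db(X)$. Let $a\leq b$ be the lowest and highest degrees in which a skyscraper sheaf $\O_p$ has cohomology for this t-structure. A nonzero object of the heart has some $G_i$ as a subobject and some $G_j$ as a quotient. Hence there are nonzero morphisms $G_i[-a]\to\O_p$ and $\O_p\to G_j[-b]$.

For a line bundle $\mathcal L$ the space $\RHom(\mathcal L,\O_p)$ lives in degree $0$ and $\RHom(\O_p,\mathcal L)$ lives in degree $2$. So $a\in\{0,1\}$ and $b\in\{-2,-1\}$, which contradicts $a\leq b$.
\end{proof}

\subsection{Blow-ups}
Let $\pi\colon X\to Y$ be the blow-up of a surface in a finite set $Z$ of distinct points. We write $E_z$ for the exceptional curve over $z$, put $E_W=\sum_{z\in W}E_z$ for $W\subset Z$, and omit $\pi^*$ for divisor classes. If $W,W'\subset Z$ are disjoint and $D$ is a class on $Y$, then
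\begin{equation}\label{eq:push}
H^\bullet(X,\O(D+E_W-E_{W'}))\cong H^\bullet(Y,\mathcal I_{W'}(D)).
\end{equation}
By Orlov's theorem \cite{Orl} there is a semiorthogonal decomposition
\begin{equation}\label{eq:orlov}
\Db(X)=\langle\pi^*\Db(Y),\{\O_{E_z}\}_{z\in Z}\rangle,
\end{equation}
where the sheaves $\O_{E_z}$ are exceptional and mutually orthogonal. For a line bundle $\mathcal L$ on $Y$ we have $\RHom(\pi^*\mathcal L,\O_{E_z})\cong(\mathcal L|_z)^\vee$ in degree zero, naturally in $\mathcal L$.

\section{Phantoms on blow-ups of ruled surfaces}\label{sec:criterion}

In this section we reduce the existence of a phantom on a Hirzebruch surface blown up in ten points to the emptiness of some linear systems of small degree.

\begin{setting}\label{set:ruled}
Let $Y$ be a Hirzebruch surface, $R$ the class of a fibre, and $A$ a divisor class with $A\cdot R=1$. Put
\[
A_1=R,\qquad A_2=A,\qquad A_3=R,\qquad A_4=-K_Y-2R-A.
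\]
Let $Z=Z_1\sqcup Z_2\sqcup Z_3\sqcup Z_4\subset Y$ be a set of distinct points, with nonempty parts of sizes
\[
|Z_j|=A_j\cdot(R-K_Y).
\]
Thus $|Z_1|=|Z_3|=2$ and $|Z|=10$. Let $X=\Bl_ZY$ and $N_j=A_j-E_{Z_j}$. The indices of $A_j$, $Z_j$ and $N_j$ are read modulo $4$. Note that $N_1+N_2+N_3+N_4=-K_X$. For $z\in Z_j$ and $1\leq s\leq4$ put
\[
D_{z,s}=R+N_{j+1}+\dots+N_{j+s}-E_z.
\]
\end{setting}

\begin{definition}
The partitioned set $Z$ is \emph{good} if none of the classes $D_{z,s}$ is effective.
\end{definition}

For $s\leq3$ the condition says that no member of $|R+A_{j+1}+\dots+A_{j+s}|$ contains the set $Z_{j+1}\cup\dots\cup Z_{j+s}\cup\{z\}$. For $s=4$ it says that no member of $|R-K_Y|$ containing $Z$ is singular at $z$.

\begin{lemma}\label{lem:acyclic}
In Setting~\textup{\ref{set:ruled}} the following hold.
\begin{enumerate}
\item If $B=A_{j+1}+\dots+A_{j+s}$ with $1\leq s\leq3$, then $-B$ is acyclic on $Y$.
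\item If $Z$ is good, then every $D_{z,s}$ is acyclic on $X$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The class $-B$ has degree $-1$ on the fibres, or equals $-R$, or equals its Serre dual $K_Y+R$. All these classes are acyclic.

(2) We have $H^0=0$ by assumption. We have $H^2=0$ because $R$ is nef and $(K_X-D_{z,s})\cdot R<0$. It remains to see that $\chi(D_{z,s})=0$. Let $z\in Z_j$ and $s\leq3$. Since $\chi(-B)=0$, Riemann--Roch gives $\chi(B)=-K_Y\cdot B$. Hence
\[
\chi(R+B)=\chi(B)+B\cdot R+1=|Z_{j+1}|+\dots+|Z_{j+s}|+1,
\]
which is the number of imposed points. For $s=4$ we have $\chi(R-K_Y)=12$, and nine simple points and one double point lower the Euler characteristic by $12$.
\end{proof}

For $0\leq j\leq3$ and $z\in Z_j$ (recall that $Z_0=Z_4$) define
\[
L_j=N_1+\dots+N_j,\qquad M_z=L_j+E_z+K_X-R.
\]
In particular $L_0=0$.

\begin{proposition}\label{prop:criterion}
If $Z$ is good, then the line bundles with classes
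\[
L_0,\ \{M_z\}_{z\in Z_0},\ L_1,\ \{M_z\}_{z\in Z_1},\ L_2,\ \{M_z\}_{z\in Z_2},\ L_3,\ \{M_z\}_{z\in Z_3}
\]
form an exceptional collection on $X$. Its left orthogonal is a phantom contained in ${}^\perp\O_X$.
\end{proposition}

\begin{proof}
Throughout the proof $0\leq i\leq j\leq3$, $z\in Z_i$ and $w\in Z_j$. Write $L_j-L_i=B-E_W$, where $B=A_{i+1}+\dots+A_j$ and $W=Z_{i+1}\cup\dots\cup Z_j$. If $i<j$, then $w\in W$ and $z\notin W$.

\emph{The collection is exceptional.} Line bundles on a rational surface are exceptional, so we have to show that an earlier class minus a later class is acyclic. For $i<j$ we have
\[
L_i-L_j=-B+E_W,\qquad M_z-M_w=-B+E_{W\setminus\{w\}}+E_z.
\]
Both are acyclic by \eqref{eq:push} and Lemma~\ref{lem:acyclic}(1). For $i=j$ and $z\neq w$ the class $M_z-M_w=E_z-E_w$ is acyclic because $H^\bullet(Y,\mathcal I_w)=0$. The mixed differences are
\[
M_z-L_j=K_X-D_{z,\,j-i}\quad(i<j),\qquad L_i-M_w=D_{w,\,4-(j-i)}\quad(i\leq j).
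\]
They are acyclic by Lemma~\ref{lem:acyclic}(2) and Serre duality.

\emph{The collection is not full.} We apply Lemma~\ref{lem:notfull} to the objects $\O(L_j)$ and $\O(M_z)[1]$. There are no morphisms of nonpositive degree from $\O(M_z)[1]$ to $\O(L_j)$, since sheaves have no negative Ext groups. The objects $\O(M_z)$ with $z$ in one part are mutually orthogonal. For $i<j$ we have
\[
(L_j-L_i)+(R-E_z)=D_{z,\,j-i}=(M_w-M_z)+(R-E_w).
\]
As $R-E_z$ and $R-E_w$ are effective, neither $L_j-L_i$ nor $M_w-M_z$ is effective.

It remains to show that $H^0$ and $H^1$ of $M_w-L_i$ vanish for $i\leq j$. By Serre duality we need the vanishing of $H^2$ and $H^1$ for the class
\[
K_X-M_w+L_i=R-B+E_W-E_w.
\]
If $i=j$, this class is $R-E_w$, and the vanishing holds because $\O_Y(R)$ is globally generated and has no higher cohomology. If $i<j$, the class has the same cohomology as $R-B$ by \eqref{eq:push}. Here $B$ is a sum of consecutive terms of the sequence $(R,A,R)$. So $R-B$ is either zero or of degree $-1$ on the fibres, and in both cases $H^1=H^2=0$.

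Thus the left orthogonal $\mathcal P$ to the collection is a nonzero admissible subcategory, and $\mathcal P\subset{}^\perp\O_X$ because $L_0=0$. The collection has $14$ members, so $K_0(X)\cong\Z^{14}\oplus K_0(\mathcal P)$. By \eqref{eq:orlov} the group $K_0(X)$ is free of rank $14$. Hence $K_0(\mathcal P)=0$.
\end{proof}

\begin{remark}
The class $c=R-K_X$ satisfies $c^2=2$ and $c\cdot K_X=0$. The collection above is the image of the standard collection with classes $L_j$ and $L_j+E_z$ under the reflection $D\mapsto D-(D\cdot c)c$, which plays the role of Krah's involution. The sizes of the parts $Z_j$ are chosen so that $L_j\cdot c=0$. This is what keeps the multiplicities small.
\end{remark}

\section{Products of del Pezzo surfaces}\label{sec:products}

\subsection{Overview}
The proof of Theorem~\ref{thm:products} has three steps. We first find exceptional collections on del Pezzo surfaces which encode a finite subset of $\P^1$. We then show that two such collections produce blow-ups of $\P^1\times\P^1$ in points of a grid. Finally, we exhibit good sets coming from small grids.

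\subsection{Squids}

\begin{definition}
Let $V$ be a vector space, and let $\P$ be the projective space whose points are the nonzero functionals on $V$ up to scalar. Let $\Sigma\subset\P$ be a finite set. A \emph{$\Sigma$-squid} is a strong exceptional collection $(U_0,U_1,\{T_x\}_{x\in\Sigma})$ with an isomorphism $\Hom(U_0,U_1)\cong V$, such that
\begin{enumerate}
\item the objects $T_x$, called \emph{arms}, are mutually orthogonal;
\item the spaces $\Hom(U_0,T_x)$ and $\Hom(U_1,T_x)$ are one-dimensional;
\item the composition $\Hom(U_1,T_x)\otimes V\to\Hom(U_0,T_x)$ is given by the functional $x$.
\end{enumerate}
If $\dim V=2$, we speak of a squid \emph{over $\P^1$}.
\end{definition}

The endomorphism algebra of a squid depends only on $\Sigma\subset\P$. Over $\P^1$ it is a squid algebra in the sense of Brenner and Butler \cite{BB}.

\begin{lemma}\label{lem:dpsquid}
Let $S$ be a del Pezzo surface of degree $d\leq7$. Then $\Db(S)$ contains a squid over $\P^1$ with $8-d$ arms. If $d\leq4$, it contains a squid over $\P^1$ with five arms. These squids are subcollections of full exceptional collections.
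\end{lemma}

\begin{proof}
Write $S$ as the blow-up of $\P^2$ in points $p_1,\dots,p_{9-d}$, no three of which are collinear. Let $h$ be the class of a line and let $E_i$ be the exceptional curves. By \eqref{eq:orlov} applied to $S\to\Bl_{p_1}\P^2$, the objects
\[
U_0=\O,\qquad U_1=\O(h-E_1),\qquad T_i=\O_{E_i}\quad(2\leq i\leq9-d)
\]
form a squid which is part of a full exceptional collection. The arm $T_i$ corresponds to the line $p_1p_i$ in the pencil of lines through $p_1$, and these lines are distinct. This proves the first claim, and the second one for $d\leq3$.

Let $d=4$ and $P=\{p_1,\dots,p_5\}$. Start with the standard full exceptional collection $(\O,\{\O(E_i)\},\O(h),\O(2h))$ and mutate its last member to the front, where it becomes $\O(2h+K_S)$ up to shift. We obtain a full exceptional collection beginning with
\[
U_0=\O(-h+E_1+\dots+E_5)[-1],\qquad U_1=\O,\qquad T_i=\O(E_i).
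\]
The $T_i$ are mutually orthogonal and $\RHom(U_1,T_i)=\k$. Put $H=H^0(\P^2,\O(1))$. By \eqref{eq:push},
\begin{align*}
\RHom(U_0,U_1)&=H^1(\mathcal I_P(1))=\k^P/H,\\
\RHom(U_0,T_i)&=H^1(\mathcal I_{P\setminus\{p_i\}}(1))=\k^{P\setminus\{p_i\}}/H.
\end{align*}
These spaces sit in degree zero and have dimensions two and one. Composition with $U_1\to T_i$ is the natural projection, whose kernel is spanned by the $i$-th basis vector of $\k^P$. If two of these kernels coincided, a nonzero linear form would vanish at the other three points of $P$. Hence we get five distinct points of $\P^1$.
\end{proof}

\begin{remark}
The five arms on a quartic del Pezzo surface are an explicit form of the projective line with five orbifold points that appears in the derived category of an intersection of two quadrics in $\P^4$ \cite{KuzQuad}.
\end{remark}

\begin{proposition}\label{prop:grid}
Let $S$ and $S'$ be varieties carrying a $\Sigma$-squid and a $\Sigma'$-squid over $\P^1$. For every subset $Z\subset\Sigma\times\Sigma'$, the category $\Db(\Bl_Z(\P^1\times\P^1))$ is equivalent to an admissible subcategory of $\Db(S\times S')$.
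\end{proposition}

\begin{proof}
By the K\"unneth formula the objects
\begin{equation}\label{eq:boxcollection}
U_a\boxtimes U'_b\quad(0\leq a,b\leq1),\qquad T_x\boxtimes T'_y\quad((x,y)\in Z)
\end{equation}
form a strong exceptional collection, and the objects of the second group are mutually orthogonal. The morphisms among the first four objects, and their compositions, are the same as for the line bundles $\O(a,b)$ on $\P^1\times\P^1$. Each space $\Hom(U_a\boxtimes U'_b,T_x\boxtimes T'_y)$ is one-dimensional, and bihomogeneous forms act on these spaces by evaluation at $(x,y)$.

By \eqref{eq:orlov}, the line bundles $\O(a,b)$ and the sheaves $\O_{E_z}$ form a full strong exceptional collection on the blow-up with exactly the same description. Apply Lemma~\ref{lem:transfer}.
\end{proof}

\subsection{A good set on $\P^1\times\P^1$}
Let $Y=\P^1\times\P^1$ with coordinates $(x,y)$. We call the curves $y=\mathrm{const}$ \emph{rows} and the curves $x=\mathrm{const}$ \emph{columns}. In Setting~\ref{set:ruled} let $R$ be the class of a row and $A$ the class of a column. Then $A_4=A$ and $|Z_2|=|Z_4|=3$.

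A \emph{curve of type $(a,b)$} is an effective divisor of class $aA+bR$. Such a curve contains every row that it meets in more than $a$ points and every column that it meets in more than $b$ points, counted with multiplicity.

\begin{setting}\label{set:grid}
Fix five distinct rows, numbered from $1$ to $5$. The index of a point will be the number of its row. Take points $u_1,u_2,u_3$ in the column $x=0$, points $v_3,v_4,v_5$ in the column $x=\infty$, and points $t_1,t_2,t_4,t_5$ outside these two columns. Each of the five rows thus contains two of the points. We assume that:
\begin{enumerate}
\item[(a)] $t_1$ and $t_2$ lie in different columns, and so do $t_4$ and $t_5$;
\item[(b)] no curve of type $(1,1)$ contains $\{t_1,t_2,v_3,t_i\}$ for $i=4$ or $5$, and none contains $\{t_4,t_5,u_3,t_i\}$ for $i=1$ or $2$.
\end{enumerate}
Put
\[
Z_1=\{t_1,v_3\},\quad Z_2=\{u_1,u_2,t_4\},\quad Z_3=\{t_5,u_3\},\quad Z_4=\{v_5,v_4,t_2\}.
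\]
\end{setting}

The relabelling $u_i\leftrightarrow v_{6-i}$, $t_i\leftrightarrow t_{6-i}$, together with $x\mapsto1/x$, preserves the assumptions and exchanges $Z_j$ with $Z_{j+2}$. We use this symmetry to halve the number of cases.

\begin{lemma}\label{lem:nine}
In Setting~\textup{\ref{set:grid}}, no curve of type $(2,2)$ contains nine points of $Z$.
\end{lemma}

\begin{proof}
By symmetry the omitted point is one of $t_1,t_2,v_3,v_4,v_5$. Then the curve contains the column $x=0$, and the residual curve of type $(1,2)$ passes through the other six points.

If the omitted point is $t_1$, $t_2$ or $v_3$, the residual curve contains rows $4$ and $5$. What is left is a column through two of $t_1,t_2,v_3$, which is impossible by (a). If the omitted point is $v_4$, the residual curve contains row $5$. What is left is a curve of type $(1,1)$ through $t_1,t_2,v_3,t_4$, which is impossible by (b). The case of $v_5$ is the same with rows $4$ and $5$ exchanged.
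\end{proof}

\begin{lemma}\label{lem:gridgood}
The set $Z$ of Setting~\textup{\ref{set:grid}} is good.
\end{lemma}

\begin{proof}
First let $s=4$. A curve of type $(2,3)$ through $Z$ which is singular at $z$ contains the row of $z$. The residual curve of type $(2,2)$ passes through $z$ and through the eight points in the other rows. This contradicts Lemma~\ref{lem:nine}.

For $s\leq3$ we may assume by symmetry that $z\in Z_1$ or $z\in Z_4$. Suppose that $z\in Z_1=\{t_1,v_3\}$.
\begin{itemize}
\item $s=1$. A curve of type $(1,1)$ through $u_1,u_2,t_4,z$ contains the column $x=0$. The residual row cannot contain both $t_4$ and $z$.
\item $s=2$. A curve of type $(1,2)$ through $u_1,u_2,u_3,t_4,t_5,z$ contains the column $x=0$. The two residual rows cannot cover $t_4,t_5,z$.
\item $s=3$. This is a case of Lemma~\ref{lem:nine}.
\end{itemize}
Suppose now that $z\in Z_4=\{t_2,v_4,v_5\}$.
\begin{itemize}
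\item $s=1$. The points $t_1,v_3,z$ lie in three different rows, so no curve of type $(0,2)$ contains them.
\item $s=2$. A curve of type $(1,2)$ through $Z_1\cup Z_2\cup\{z\}$ contains row $1$, leaving a curve of type $(1,1)$ through $u_2,v_3,t_4,z$. For $z=t_2$, $v_4$, $v_5$ this curve contains row $2$, row $4$, or the column $x=\infty$, respectively. What is left is a column through $v_3,t_4$, a column through $u_2,v_3$, or a row through $u_2,t_4$. None of these exists.
\item $s=3$. A curve of type $(1,3)$ through $Z_1\cup Z_2\cup Z_3\cup\{z\}$ contains rows $1$ and $3$ and the row of $z$. What is left is a column through two of $u_2,t_4,t_5$, which is impossible by (a).\qedhere
\end{itemize}
\end{proof}

\subsection{Existence of phantoms in products}

\begin{theorem}\label{thm:squids}
Let $S$ and $S'$ be varieties carrying squids over $\P^1$ with $k$ and $l$ arms. If $(k-2)(l-2)>4$, then $\Db(S\times S')$ contains a phantom.
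\end{theorem}

\begin{proof}
After exchanging the factors and discarding arms, we may assume that $(k,l)$ is $(4,5)$ or $(3,7)$. By Proposition~\ref{prop:grid} it suffices to find a subset of the grid $\Sigma\times\Sigma'$ whose blow-up has a phantom.

\emph{Four columns and five rows.} Choose the coordinate $x$ so that $\Sigma=\{0,\infty,\alpha,\beta\}$, and place the points as follows:
\[
\begin{array}{c|cccc}
\text{row}&0&\alpha&\beta&\infty\\\hline
1&u_1&t_1&&\\
2&u_2&&t_2&\\
3&u_3&&&v_3\\
4&&t_4&&v_4\\
5&&&t_5&v_5
\end{array}
\]
Condition (a) is clear. In each quadruple of condition (b), exactly two points share a column, and the other two lie in different rows. A curve of type $(1,1)$ through the quadruple would be the union of that column and one row, so (b) holds. By Lemma~\ref{lem:gridgood} and Proposition~\ref{prop:criterion} the blow-up has a phantom.

\emph{Three columns and seven rows.} Choose coordinates so that $\Sigma=\{0,1,\infty\}$ and $\Sigma'=\{y_1,\dots,y_7\}\subset\k$. Use $y_1,\dots,y_5$ as the five rows. Let $Z'$ consist of the six points $u_i$ and $v_i$, the four points $(1,y_i)$ with $i=1,2,4,5$, and the two points $(0,y_6)$ and $(\infty,y_7)$. The birational map
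\[
(x,y)\longmapsto\Big(x\,\frac{y-y_7}{y-y_6},\ y\Big)
\]
blows up the last two points and contracts the strict transforms of their rows. It fixes the points $u_i$ and $v_i$. It sends $(1,y_i)$ to a point $t_i$ of the smooth curve $\Gamma=\{x(y-y_6)=y-y_7\}$ of type $(1,1)$. Therefore $\Bl_{Z'}Y$ is a blow-up of $\Bl_ZY$ in two points, where $Z$ consists of the points $u_i,v_i,t_i$.

The curve $\Gamma$ meets each column once, and it meets the columns $x=0$ and $x=\infty$ in rows $y_7$ and $y_6$. So the $t_i$ lie outside these two columns, (a) holds, and $u_3,v_3\notin\Gamma$. Since $\Gamma^2=2$, the only curve of type $(1,1)$ through three points of $\Gamma$ is $\Gamma$ itself, so (b) holds. Thus $\Bl_ZY$ has a phantom, and by \eqref{eq:orlov} so does $\Bl_{Z'}Y$.
\end{proof}

\begin{proof}[Proof of Theorem~\textup{\ref{thm:products}}]
By Lemma~\ref{lem:dpsquid} we can take $k=l=5$ when $d,d'\leq4$, and $\{k,l\}=\{7,3\}$ when $\{d,d'\}=\{1,5\}$. Theorem~\ref{thm:squids} gives a phantom.

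Let $\mathcal C$ be the subcategory generated by the collection \eqref{eq:boxcollection} used in that proof. By construction, $\mathcal C$ has a semiorthogonal decomposition into the phantom and exceptional objects. Both squids extend to full exceptional collections, so \eqref{eq:boxcollection} is part of a full exceptional collection on $S\times S'$. Mutating the other members past it, we see that ${}^\perp\mathcal C$ is generated by an exceptional collection. Hence $\Db(S\times S')$ also decomposes into the phantom and exceptional objects, and mutations move all these objects to one side of the phantom. Their number is the rank of $K_0(S\times S')$.
\end{proof}

\begin{proof}[Proof of Corollary~\textup{\ref{cor:fano}}]
By \cite{Cas} the fourfold is a product of del Pezzo surfaces, of degrees $d$ and $d'$ say. Its Picard number is $20-d-d'$, so $d+d'\leq6$. Then either $d,d'\leq4$ or $\{d,d'\}=\{1,5\}$, and Theorem~\ref{thm:products} applies.
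\end{proof}

\section{Hilbert schemes of points}\label{sec:hilb}

In this section $\k=\mathbb C$. For a Hilbert scheme the grid is replaced by the nodes of a line arrangement, and we use squids with $\dim V=3$.

\subsection{Squids on Hilbert schemes}
By \cite{BKR,Hai}, the category $\Db(S^{[n]})$ is equivalent to the equivariant derived category $\Db_{\Sg_n}(S^n)$. We construct exceptional objects there by induction from subgroups, as in \cite{KS}. Recall that induction is both left and right adjoint to restriction.

\begin{proposition}\label{prop:hilbsquid}
Let $S$ be the blow-up of $\P^2$ in points $p_1,\dots,p_r$, no three collinear. Let $\ell_1,\dots,\ell_r$ be the corresponding lines in the dual plane, and let $\Sigma$ be any set of points of the form $\ell_i\cap\ell_j$ with $i\neq j$. Then $\Db(S^{[n]})$ contains a $\Sigma$-squid for every $n\geq2$.
\end{proposition}

\begin{proof}
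First let $n=2$, and put $H=H^0(S,\O(h))$. Consider the equivariant objects
\[
U_0=\O_{S\times S}\otimes\mathrm{sgn},\qquad U_1=\O(h)\boxtimes\O(h),\qquad T_{ij}=\Ind_{1}^{\Sg_2}(\O_{E_i}\boxtimes\O_{E_j})\quad(i<j),
\]
where $U_1$ has the permutation linearization. The collection $(\O,\O(h),\{\O_{E_i}\})$ on $S$ is strong and exceptional, and the $\O_{E_i}$ are mutually orthogonal. By the K\"unneth formula and adjunction, the objects above form a strong exceptional collection with mutually orthogonal $T_{ij}$. Moreover, $\Hom(U_0,U_1)=\Lambda^2H$, and each space $\Hom(U_a,T_{ij})$ is one-dimensional.

Composition with $U_1\to T_{ij}$ is the functional
\[
f\wedge g\longmapsto f(p_i)g(p_j)-g(p_i)f(p_j).
\]
The space $\Lambda^2H\cong H^\vee$ consists of linear forms on the dual plane, and this functional is evaluation at the point $\ell_i\cap\ell_j$. Keeping only the arms indexed by $\Sigma$, we get a $\Sigma$-squid.

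For $n>2$ apply the functor
\[
F\longmapsto\Ind_{\Sg_2\times\Sg_{n-2}}^{\Sg_n}\big(F\boxtimes\O(-h)^{\boxtimes(n-2)}\big).
\]
Let $F,F'$ be members of the squid. By Mackey's formula, $\RHom$ between their images is a sum over double cosets of $\Sg_2\times\Sg_{n-2}$. The trivial coset contributes $\RHom_{\Sg_2}(F,F')$. A permutation in any other coset does not preserve $\{1,2\}$. So each K\"unneth summand of its contribution has a factor $\RHom(G,\O(-h))$, with $G$ one of $\O$, $\O(h)$, $\O_{E_i}$, and all these factors vanish. Thus the functor is fully faithful on the squid.
\end{proof}

\subsection{A good set of nodes}

\begin{setting}\label{set:lines}
Let $\ell,m,a,b,c,d,e$ be seven general lines in a plane. We write $ac$ for the node $a\cap c$, and so on. No three of the lines are concurrent, and three nodes are collinear only if they lie on one of the seven lines. Let $Y$ be the blow-up of the plane at $q=\ell\cap m$. In Setting~\ref{set:ruled} take $R=h-E_q$ and $A=h$. Then $A_4=E_q$, $|Z_2|=4$ and $|Z_4|=2$. Put
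\[
Z_1=\{ac,bd\},\quad Z_2=\{\ell a,\ell b,mc,md\},\quad Z_3=\{ad,bc\},\quad Z_4=\{ae,ce\}.
\]
\end{setting}

\begin{lemma}\label{lem:linesgood}
The set $Z$ of Setting~\textup{\ref{set:lines}} is good.
\end{lemma}

\begin{proof}
The class $D_{z,s}$ corresponds to plane curves of some degree $\delta$ with multiplicity at least $\mu$ at $q$. The pairs $(\delta;\mu)$ are as follows:
\[
\begin{array}{c|cccc}
&s=1&s=2&s=3&s=4\\\hline
z\in Z_1&(2;1)&(3;2)&(3;1)&(4;2)\\
z\in Z_2&(2;2)&(2;1)&(3;2)&(4;2)\\
z\in Z_3&(1;0)&(2;1)&(3;1)&(4;2)\\
z\in Z_4&(2;2)&(3;2)&(4;3)&(4;2)
\end{array}
\]
The symmetry $\ell\leftrightarrow m$, $a\leftrightarrow c$, $b\leftrightarrow d$ preserves each $Z_j$. In some cases we \emph{specialize} $e$ to the line through $ab$ and $cd$, so that $ae$ becomes $ab$ and $ce$ becomes $cd$. The points stay distinct, so by semicontinuity it is enough to exclude a curve after this specialization. We repeatedly split off lines by B\'ezout's theorem. A curve of type $(2;2)$ is a pair of lines through $q$, so it cannot contain three nodes no two of which are collinear with $q$.

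\emph{The cubics of type $(3;1)$.} Such a cubic passes through $q$ and through all points of $Z$ except some $w\in Z_1\cup Z_3$.
\begin{itemize}
\item If $w=bd$, it contains $a$ and $c$, leaving a line through $q,\ell b,md$.
\item If $w=ac$, we specialize. It contains $b$ and $d$, leaving a line through $q,\ell a,mc$.
\item If $w=ad$, it contains $c$ and then $\ell$, leaving a line through $bd,md,ae$.
\end{itemize}
None of these lines exists, and the case $w=bc$ is symmetric to the last one.

\emph{The remaining cases with $z\in Z_1$, $s\leq2$.} The curve passes through $Z_2$, so it contains $\ell$ and $m$. For $s=1$ it then misses $z$. For $s=2$ we are left with a line through $ad,bc,z$, which does not exist.

\emph{The cases with $z\in Z_2$, $s\leq3$.} For $s=1$, no two of $ad,bc,z$ are collinear with $q$. For $s=2,3$ we may assume that $z=\ell a$ or $z=\ell b$. If $z=\ell a$, the curve contains $a$. We are left with a line through $q,bc,ce$ for $s=2$, and with a pair of lines through $q$ covering $bc,bd,ce$ for $s=3$. If $z=\ell b$, we specialize, and then the curve contains $b$. We are left with a line through $q,ad,cd$ for $s=2$, and with a pair of lines through $q$ covering $ac,ad,cd$ for $s=3$. All four are impossible.

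\emph{The remaining cases with $z\in Z_3$, $s\leq2$.} We may assume that $z=ad$. For $s=1$, the points $ae,ce,ad$ are not collinear. For $s=2$, a conic through $q,ae,ce,ac,bd,ad$ contains $a$, leaving a line through $q,ce,bd$, which does not exist.

\emph{The cases with $z\in Z_4$, $s\leq3$.} We may assume that $z=ae$. For $s=1$, no two of $ac,bd,ae$ are collinear with $q$. For $s=2,3$ the curve contains $\ell$ and $m$. For $s=2$ we are left with a line through $ac,bd,ae$. For $s=3$ we are left with a conic through $q,ac,bd,ad,bc,ae$. It contains $a$, leaving a line through $q,bc,bd$. Neither line exists.

\emph{The case $s=4$.} For $w\in Z_1$, the class $R-E_w$ is that of a smooth rational curve on $X=\Bl_ZY$, on which $R-K_X$ has degree one. The class $-K_X+E_w$ is not effective, by the case of cubics above. Restricting to this curve therefore gives $h^0(R-K_X)\leq2$. Hence the quartics of type $(4;2)$ through $Z$ form the pencil spanned by
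\[
Q_1=a+b+m+\overline{q,ce},\qquad Q_2=c+d+\ell+\overline{q,ae},
\]
where the bar denotes the line through two points. Each $z\in Z$ lies on exactly one component of $Q_1$ and exactly one component of $Q_2$, and these two lines are different. So $Q_1$ and $Q_2$ are smooth and transverse at $z$, and no member of the pencil is singular there.
\end{proof}

\subsection{Existence of phantoms in Hilbert schemes}

\begin{proof}[Proof of Theorem~\textup{\ref{thm:hilb}}]
The surface $S$ is the blow-up of $\P^2$ in seven or eight general points. Apply Setting~\ref{set:lines} to the lines dual to seven of them, and put $\Sigma=Z\cup\{q\}$. Then $X=\Bl_ZY$ is the blow-up of the dual plane in the eleven nodes of $\Sigma$. By Lemma~\ref{lem:linesgood} and Proposition~\ref{prop:criterion}, the subcategory ${}^\perp\O_X\subset\Db(X)$ contains a phantom. By \eqref{eq:orlov},
\[
{}^\perp\O_X=\langle\O(h),\O(2h),\{\O_{E_z}\}_{z\in\Sigma}\rangle,
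\]
and the collection on the right is a $\Sigma$-squid. By Proposition~\ref{prop:hilbsquid} there is also a $\Sigma$-squid in $\Db(S^{[n]})$. Lemma~\ref{lem:transfer} carries the phantom over to $\Db(S^{[n]})$.
\end{proof}

It would be interesting to know exactly which products of two del Pezzo surfaces contain phantoms. The first cases not covered by Theorem~\ref{thm:products} are the degrees $(2,5)$ and $(1,6)$. Phantoms in both would extend Corollary~\ref{cor:fano} to Picard number $13$.

\end{document}
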